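\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}
\usepackage{hyperref}
\numberwithin{equation}{section}

\def\N{\mathbb{N}}
\def\R{\mathbb{R}}
\def\I{\mathbb{I}}
\def\T{\mathbb{T}}
\def\P{\mathbf{P}}
\def\E{\mathbf{E}}
\def\W{\mathcal{W}}
\def\LL{\mathcal{L}}
\def\KK{\mathcal{K}}
\def\F{\mathcal{F}}
\def\eps{\varepsilon}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\title{Branching genealogies under selection and competition:\\ a short pathwise construction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Blancas, Gufler, Kliem, Tran and Wakolbinger described the mass, the types and the genealogical distances of a two-type branching population with selection and competition by an infinite system of SDEs. They showed that this system has a unique strong solution, which is Markovian. We give a shorter, self-contained proof. Its core is a law of large numbers on the neutral lookdown graph that holds uniformly in time and for all outcomes of the selective events at once. With it, the equation for mass and types becomes a contraction for two real-valued processes. The distances are obtained from a second contraction, using an explicit rule for sampling parents. No lookdown space is needed, and exchangeability of the initial state matters only for the type frequencies at time zero.
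\end{abstract}

{\small\tableofcontents}

\section{Introduction}

The purpose of this paper is to simplify the pathwise construction, due to Blancas, Gufler, Kliem, Tran and Wakolbinger \cite{BGKTW}, of an interacting branching population together with its genealogy. There are two types, $A$ and $B$, whose masses follow
\[
d\xi^A=(b\,\xi^A-c\,\xi^A\xi^B)\,dt+\sqrt{\xi^A}\,dW^A,\qquad
d\xi^B=-c\,\xi^A\xi^B\,dt+\sqrt{\xi^B}\,dW^B,\qquad b,c\ge0 .
\]
After a time change, the population is represented by its total mass $\zeta$, the types $G$ of countably many individuals, and the matrix $R$ of their genealogical distances. The main result of \cite{BGKTW} identifies these processes as the unique strong solution of a system of SDEs: Theorem~2.2 there treats $(\zeta,G)$, and Theorem~2.4 completes it to $(\zeta,R,G)$. We prove both, as Theorems \ref{thmG} and \ref{thmR}. We do not revisit the martingale problem for the unlabelled genealogy, which is derived from them in \cite[Sections 5.2 and 5.3]{BGKTW}.

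The framework is the lookdown model of Donnelly and Kurtz, who treated neutral populations of varying size in \cite{DKa} and selection at constant size in \cite{DKb}. Further lookdown models with selection at constant size appear in \cite{BP,GOS}, and genealogies under selection are constructed by martingale problems in \cite{DGP}. In the present model the jump rates and the mass depend on the limiting type frequencies, so these must be shown to exist at all times. The proof in \cite{BGKTW}, the only one we know of, starts from Gufler's sampling measures on the lookdown space \cite{Gu}. It cuts this space into fragments and controls their masses through the infinite alleles model. It then iterates on the infinite type vector, and uses the fragments again to make the convergence uniform.

We replace this by counting. Whatever happens at the selective events, the types on the first $n$ levels are constant on the blocks of an exchangeable partition with $O(n^{1/4})$ blocks. Hoeffding's inequality is strong enough for a union bound over \emph{all} ways of assigning types to these blocks. So the frequencies exist and are continuous before any equation has been solved (Section~\ref{secneutral}). What remains for $(\zeta,G)$ is one application of Banach's fixed point theorem (Section~\ref{secG}). The same count yields the sampling measures of $R$, and a second contraction gives $R$ itself (Section~\ref{secR}).

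Several ingredients are borrowed. Exponential bounds on a fine time grid are used in \cite[Section 3]{DKa} and \cite[Section 7]{Gu}. The comparison of two type processes along a neutral lineage comes from \cite[Theorem 4.1]{DKb}. From \cite{BGKTW} we take the ideas of cutting lineages at potential selective events, of truncating the mass and passing to its logarithm, and of reading distances off selective lineages. The count of mutations in Proposition~\ref{LLN} is the one behind Ewens' formula \cite{Ew}. The rejection scheme in Section~\ref{secchain} is known as correlated sampling \cite{Br,KT,Ho}. No result of \cite{BGKTW} or \cite{Gu} is used.

\section{Model and main results}

\subsection{Population size and types}

Let $\I=\{A,B\}$, let $U_n$ be the uniform distribution on $[n]=\{1,\dots,n\}$, and write $|\cdot|$ for Lebesgue measure. The noise consists of the following independent parts:
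\begin{itemize}
\item a standard Brownian motion $\W$;
\item rate one Poisson processes $\LL_{ij}$, $1\le i<j$, whose atoms are called \emph{arrows};
\item Poisson processes $\KK_j$, $j\in\N$, of points $(s,z,w,\omega)\in\R_+\times\R_+\times[0,1]\times\{\beta,\delta\}$, with Lebesgue times counting measure as intensity.
\end{itemize}
We work in a filtration $(\F_s)$ such that the initial state is $\F_0$-measurable, the noise is adapted, and its increments after time $s$ are independent of $\F_s$. Solutions are adapted, and uniqueness means pathwise uniqueness. A solution is \emph{strong} if it is adapted to the completed filtration generated by the initial state and the noise.

For $g\in\I^\N$ put $p(g)=\limsup_n U_n\{i:g(i)=A\}$. If this is a limit, $g$ \emph{admits type frequencies}. The mass starts from $\zeta_0>0$ and obeys
\begin{equation}\label{mass}
d\zeta_s=\zeta_s\,f\big(\zeta_s,p(G_s)\big)\,ds+\zeta_s\,d\W_s,\qquad f(v,p)=bpv-2cp(1-p)v^2,
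\end{equation}
up to the time $\sigma\le\infty$ at which it reaches $0$ or $\infty$.

We state the other equations jump by jump. Let $\varphi_{ij}(l)$ be $l$, $i$ or $l-1$ according as $l<j$, $l=j$ or $l>j$. Given $v=\zeta_s$ and $p=p(G_{s-})$, an atom $(s,z,w,\omega)$ of $\KK_j$ is \emph{active} if
\begin{equation}\label{active}
z\le\begin{cases} bvp&\text{when }\omega=\beta,\\ cv^2p&\text{when }\omega=\delta,\ G_{s-}(j)=B,\\ cv^2(1-p)&\text{when }\omega=\delta,\ G_{s-}(j)=A.\end{cases}
\end{equation}
Its \emph{parent type} $h$ is $A$ if $\omega=\beta$, and $\kappa(p,w)$ if $\omega=\delta$. Here $\kappa:[0,1]^2\to\I$ is any measurable map such that, for some constant $L$,
\begin{equation}\label{kappa}
|\{w:\kappa(p,w)=A\}|=p,\qquad |\{w:\kappa(p,w)\ne\kappa(p',w)\}|\le L|p-p'|.
\end{equation}
The usual choice is $\kappa(p,w)=A$ exactly when $w\le p$. Each $G(l)$ is a step function, which changes only as follows:
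\begin{equation}\label{types}
G_s=G_{s-}\circ\varphi_{ij}\ \text{ at an atom of }\LL_{ij},\qquad
G_s(j)=h\ \text{ at an active atom of }\KK_j .
\end{equation}

\begin{theorem}\label{thmG}
For every initial state $(\zeta_0,G_0)$, the system \eqref{mass}, \eqref{types} has a unique strong solution up to $\sigma$. Almost surely, $G_s$ and $G_{s-}$ admit the same type frequencies for all $s\in(0,\sigma)$, and $\zeta_s$ and $p(G_s)$ are continuous in $s$. If $G_0$ is exchangeable, this holds on $[0,\sigma)$, with $G_{0-}=G_0$.
\end{theorem}

\subsection{Genealogies}

The process $R$ takes its values in the semi-ultrametrics on $\N$. For such an $r$, let $\T^r$ be the completion of $(\N,r)$. The pair $(r,g)$ is \emph{proper} if the measures $\frac1n\sum_{i\le n}\delta_{(i,g(i))}$ converge weakly on $\T^r\times\I$. The limit $m^{r,g}$ is its \emph{sampling measure}.

A \emph{sampling map} assigns measurably to $(r,g,h,w)$ a point $\theta(r,g,h,w)\in\T^r$. If $(r,g)$ is proper, the type $h$ has positive frequency and $w$ is uniform, this point must have the law of an $m^{r,g}$-sample conditioned to be of type $h$. At an active atom the map is fed with the unused part $\hat w$ of $w$:
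\[
\hat w=w\ \text{ if }\omega=\beta,\qquad
\hat w=\frac{|\{w'\le w:\kappa(p,w')=h\}|}{|\{w':\kappa(p,w')=h\}|}\ \text{ if }\omega=\delta .
\]
Given $h$, the variable $\hat w$ is uniform. So the parent is drawn from $m^{r,g}$ if $\omega=\delta$, and from its type $A$ part if $\omega=\beta$, as in \cite{BGKTW}. For $l\ne l'$ the equation for the distances is
\begin{equation}\label{dist}
\begin{aligned}
dR_s(l,l')&=2\zeta_s\,ds&&\text{between jumps},\\
R_s(l,l')&=R_{s-}(\varphi_{ij}(l),\varphi_{ij}(l'))&&\text{at an atom of }\LL_{ij},\\
R_s(l,l')=R_s(l',l)&=R_{s-}\big(\theta(R_{s-},G_{s-},h,\hat w),l'\big)&&\text{at an active atom of }\KK_l .
\end{aligned}
\end{equation}

\begin{theorem}\label{thmR}
Let $\theta$ be the sampling map defined in Section~\ref{secchain}. For every initial state $(\zeta_0,R_0,G_0)$, the system \eqref{mass}, \eqref{types}, \eqref{dist} has a unique strong solution up to $\sigma$. This solution is a Markov process. Almost surely, $(R_s,G_s)$ and $(R_{s-},G_{s-})$ are proper for all $s\in(0,\sigma)$.
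\end{theorem}

\begin{remark}
In \cite{BGKTW}, $\kappa$ and $\theta$ are introduced as measurable maps with the prescribed laws, and the proofs there restrict them. The Lipschitz estimate in Step~3 of \cite[Section 4]{BGKTW} requires \eqref{kappa}, and \cite[Section 5.1]{BGKTW} ties $\theta$ to a draw from the neutral lookdown space. We also choose $\theta$, as an explicit function of the current state, and we claim nothing for arbitrary measurable maps. The choice affects no jump rate.
\end{remark}

\section{Two estimates from the neutral model}\label{secneutral}

Fix $M>1$ and put $\bar v=(v\vee M^{-1})\wedge M$. In the \emph{truncated system}, $\bar\zeta$ replaces $\zeta$ in the argument of $f$, in \eqref{active} and in \eqref{dist}. Only atoms with $z\le C:=(1+b+c)M^2$ can then be active. We call them \emph{marks}; they fall on each level at rate $2C$. The letter $K$ stands for constants that depend only on $M,b,c,L$.

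The \emph{neutral lineage} of $(s,i)$ starts on level $i$ at time $s$ and runs back in time, applying $\varphi_{jl}$ to its level at each atom of $\LL_{jl}$. As long as the lineages of $(s,1),\dots,(s,n)$ are $j$ in number, they occupy the levels $1,\dots,j$. Thus each pair merges at rate one and each lineage is marked at rate $2C$. They form Kingman's coalescent with Poisson marks.

\subsection{A law of large numbers for all type assignments}

Put $\eps_k=k^{-3}$ and $u_k(s)=\eps_k(\lfloor s/\eps_k\rfloor-1)^+$. If $s\ge2\eps_k$, then $u_k(s)>0$ and $\eps_k\le s-u_k(s)<2\eps_k$. Otherwise $u_k(s)=0$.

\begin{definition}
The \emph{$k$-origin} of $(s,i)$ is the most recent mark on its neutral lineage during $(u_k(s),s]$. If there is no such mark, it is the level of the ancestor at time $u_k(s)$ when $u_k(s)>0$, and the initial type of this ancestor when $u_k(s)=0$. The levels that share a $k$-origin form a \emph{$k$-family} at time $s$.
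\end{definition}

\begin{proposition}\label{LLN}
Almost surely, for every $T$ and all sufficiently large $k$,
\begin{equation}\label{llnbound}
|U_m(S)-U_{2^k}(S)|\le2^{-k/4}
\end{equation}
for all $m\in[2^k,2^{k+1}]$, all $s\in[2\eps_k,T]$ and all unions $S$ of $k$-families at time $s$. If $G_0$ is exchangeable, the same holds for all $s\in[0,T]$.
\end{proposition}

\begin{proof}
Fix $T$, and put $n=2^k$ and $\ell=\lceil n^{1/4}\rceil$. Only the first $2n$ levels matter. The \emph{grid points} are the multiples of $\eps_kn^{-5}$ in $[2\eps_k,T]$, or in $[0,T]$ if $G_0$ is exchangeable. There are $O(k^3n^5)$ of them. The exceptional events below have probabilities summable in $k$, so by the Borel--Cantelli lemma they fail to occur for large $k$.

\smallskip\noindent\textbf{Step 1, There are few families.}
Run the $2n$ lineages back from a grid point $s$, stopping each at its first mark. When $j$ are left, the next one is lost through a mark with probability $4C/(j-1+4C)$, independently for different $j$. So the number $Z$ of marks that occur as origins satisfies
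\[
\P(Z>\ell)\le2^{-\ell}\,\E\,2^Z\le2^{-\ell}\prod_{j=1}^{2n}\Big(1+\frac{4C}{j-1+4C}\Big)=O(2^{-\ell}n^{4C}).
\]
The other origins are either the two types, or ancestors at time $u=u_k(s)$ of the population at time $u+\eps_k$. The coalescent needs mean time $\sum_{j>\ell}\binom j2^{-1}=2/\ell$ to come down to $\ell$ lineages. By Markov's inequality, there are more than $\ell$ such ancestors with probability at most $2k^3/\ell$, and $u$ takes only $O(k^3)$ values. Hence, for large $k$, at most $2\ell$ families meet $[2n]$ at every grid point.

\smallskip\noindent\textbf{Step 2, The bound at grid points.}
At a grid point the partition of $[2n]$ into families is exchangeable. Indeed, the marked coalescent is exchangeable, and if $u=0$ the types of its ancestors are read from an independent exchangeable sequence. We may therefore relabel $[2n]$ uniformly at random. For a given partition and a given union $S$ of its blocks, $U_m(S)$ then becomes the mean of $m$ draws without replacement from a population of zeros and ones with mean $U_{2n}(S)$. Hoeffding's inequality \cite[Section 6]{Hoe} states that such a mean deviates from the population mean by more than $t$ with probability at most $2e^{-2mt^2}$. Take $t=\frac12n^{-1/3}$. The probability that at most $2\ell$ families meet $[2n]$ and yet $|U_m(S)-U_n(S)|>n^{-1/3}$ for some $m$ and $S$ is then at most
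\[
2(n+1)\,4^{\ell}\exp(-\tfrac12n^{1/3}).
\]
This remains summable after multiplication by the number of grid points.

\smallskip\noindent\textbf{Step 3, Between grid points.}
Arrows and marks affect the first $2n$ levels at total rate $O(n^2)$. So the probability that some grid cell contains two of them is $O(1/n)$. Within a cell $u_k$ is constant, and one arrow or mark replaces at most one entry in the multiset of origins of the first $m$ levels. The left side of \eqref{llnbound} is thus at most $n^{-1/3}+2/n\le n^{-1/4}$.
\end{proof}

A \emph{colouring} is any $\I^\N$-valued path $G$ that starts from $G_0$ and follows the arrows as in \eqref{types}, and in which $G(j)$ may in addition change arbitrarily at the marks on level $j$.

\begin{corollary}\label{freq}
Almost surely, every colouring has the following property. For all $s>0$, $G_s$ and $G_{s-}$ admit the same type frequencies, and these are continuous in $s$. If $G_0$ is exchangeable, this extends to $s=0$.
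\end{corollary}

\begin{proof}
The set $\{i:G_s(i)=A\}$ is a union of $k$-families for every $k$. By \eqref{llnbound}, the functions $s\mapsto U_m\{i:G_s(i)=A\}$ converge uniformly on compact subsets of $(0,\infty)$, or of $[0,\infty)$ in the exchangeable case. Their jumps are at most $1/m$. So the limit is continuous, and the left limits converge to it as well.
\end{proof}

\subsection{Marks on a single lineage}

\begin{lemma}\label{line}
Suppose that a mark at time $x$ on level $j$ is called special if its parameters $(z,w,\omega)$ lie in a predictable set $\mathcal E_x(j)$, whose measure is at most $\eta_x$ for all $j$. Then the neutral lineage of $(s,i)$ carries a special mark during $(u,s]$ with probability at most $\E\int_u^s\eta_x\,dx$.
\end{lemma}

\begin{proof}
Add all the arrows to $\F_0$. The increments of the $\KK_j$ after time $x$ are still independent of the enlarged $\F_x$, and the lineage is now known at time zero. So the expected number of special marks on it equals the expectation of the compensator, which is at most $\E\int_u^s\eta_x\,dx$.
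\end{proof}

\section{The equation for mass and types: proof of Theorem \ref{thmG}}\label{secG}

\noindent\textbf{Step 1, Prescribing mass and frequency.}
An \emph{input} is a predictable process $\alpha=(y,p)$ with values in $\R\times[0,1]$ and with
\[
\|\alpha\|=\E\int_0^\infty e^{-\lambda s}\big(|y_s|+|p_s|\big)\,ds<\infty ,
\]
where $\lambda>0$ is chosen below. Modulo null sets, the inputs form a complete metric space. Put $\zeta^\alpha_s=\zeta_0\exp(\W_s-s/2+y_s)$. Let $G^\alpha$ follow \eqref{types}, with activity and parent types computed from $v=\bar\zeta^\alpha_s$ and $p=p_s$. Its first $n$ coordinates form a closed system with finitely many jumps in bounded time intervals. So $G^\alpha$ is uniquely defined, and it is a colouring. Define a new input by
\[
\Psi(\alpha)_s=\Big(\int_0^sf(\bar\zeta^\alpha_u,p_u)\,du,\ \ p(G^\alpha_{s-})\Big).
\]
By Corollary~\ref{freq} it is continuous for $s>0$.

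\medskip\noindent\textbf{Step 2, Contraction.}
For two inputs put $\Delta_s=|y_s-y'_s|+|p_s-p'_s|$, and note that $|\bar\zeta^\alpha_s-\bar\zeta^{\alpha'}_s|\le M\Delta_s$. Call a mark at time $s$ special if $z$ lies between the two values of one of the thresholds in \eqref{active}, or if $\kappa(p_s,w)\ne\kappa(p'_s,w)$. By \eqref{kappa}, special marks come at rate at most $K\Delta_s$. If the neutral lineage of $(s,i)$ carries none, then $G^\alpha$ and $G^{\alpha'}$ agree all along it. Lemma~\ref{line} gives
\begin{equation}\label{mismatch}
\P\big(G^\alpha_s(i)\ne G^{\alpha'}_s(i)\big)\le K\int_0^s\E\Delta_u\,du\qquad\text{for all }i .
\end{equation}
Average over $i\le n$ and let $n\to\infty$. By Corollary~\ref{freq} and bounded convergence, the right side also bounds $\E|p(G^\alpha_{s-})-p(G^{\alpha'}_{s-})|$. The first component of $\Psi$ satisfies a bound of the same form, because $f$ is Lipschitz on $[M^{-1},M]\times[0,1]$. Hence
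\[
\|\Psi(\alpha)-\Psi(\alpha')\|\le K\lambda^{-1}\|\alpha-\alpha'\|\le\tfrac12\|\alpha-\alpha'\|
\]
for large $\lambda$. Let $\alpha^*$ be the fixed point. By \eqref{mismatch}, inputs at distance zero have indistinguishable images, so we may take the version $\Psi(\alpha^*)$, which equals its image at all times. By It\^o's formula, $(\zeta^{\alpha^*},G^{\alpha^*})$ solves the truncated system. It is a strong solution, since the construction can be carried out in the filtration of the initial state and the noise. Its frequencies have the asserted properties by Corollary~\ref{freq}.

\medskip\noindent\textbf{Step 3, Uniqueness.}
Let $(\zeta,G)$ solve the original system up to the exit time $\sigma_M$ of $\zeta$ from $(M^{-1},M)$. Define an input by
\[
\alpha_s=\Big(\int_0^sf(\zeta_u,p(G_u))\,du,\ p(G_{s-})\Big)\ \text{ for }s\le\sigma_M,\qquad \alpha_s=\alpha^*_s\ \text{ for }s>\sigma_M .
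\]
Up to $\sigma_M$ we have $(\zeta,G)=(\zeta^\alpha,G^\alpha)$, and hence $\Psi(\alpha)=\alpha$. After $\sigma_M$ we have $\alpha=\alpha^*$. Therefore
\begin{equation}\label{local}
\|\alpha-\alpha^*\|\le\|\Psi(\alpha)-\Psi(\alpha^*)\|\le\tfrac12\|\alpha-\alpha^*\|,
\end{equation}
and $(\zeta,G)$ agrees with the truncated solution up to $\sigma_M$.

\medskip\noindent\textbf{Step 4, Removing the truncation.}
By Step 3, the truncated solutions for different $M$ fit together to a unique solution up to $\sigma_\infty=\lim_M\sigma_M$. Suppose $\sigma_\infty<\infty$. Then $\log\zeta$ is unbounded on $[0,\sigma_\infty)$. It crosses each bounded interval only finitely often, since its drift is bounded there and $\W$ is uniformly continuous on $[0,\sigma_\infty]$. So $\zeta$ tends to $0$ or to $\infty$, which means $\sigma_\infty=\sigma$. \qed

\section{From neutral to selective lineages: proof of Theorem \ref{thmR}}\label{secR}

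The parent at an active mark depends on the whole matrix $R$, and hence on the parents at a dense set of earlier times. This is again a fixed point problem. We first define a sampling map that reacts little to small changes of the matrix.

\subsection{The sampling map}\label{secchain}

The parent will be the limit of levels $J_k$, where $J_k$ is uniform on $[2^k]$ and is usually close to $J_{k+1}$. We use the standard maximal coupling, and write $\|\cdot\|_1$ for the $\ell^1$-norm.

\begin{lemma}\label{coupling}
To each partition $P$ of $[2n]$ one can assign a coupling $\gamma^P$ of $U_n$ and $U_{2n}$ with the following properties.
\begin{itemize}
\item[(i)] The two coordinates lie in different blocks with probability at most $\max_S|U_n(S)-U_{2n}(S)|$, where $S$ runs over the unions of blocks.
\item[(ii)] If $P$ and $P'$ induce the same partition of $[2n]\setminus D$, then $\|\gamma^P-\gamma^{P'}\|_1\le48\,U_{2n}(D)$.
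\end{itemize}
\end{lemma}

\begin{proof}
If $i$ and $j$ lie in the same block $V$, put
\[
\gamma_0^P(i,j)=\frac{U_n\{i\}\,U_{2n}\{j\}}{U_n(V)\vee U_{2n}(V)},
\]
and put $\gamma_0^P(i,j)=0$ otherwise. The marginals of $\gamma_0^P$ fall short of $U_n$ and $U_{2n}$ by nonnegative vectors $\rho_1$ and $\rho_2$. Let $\gamma^P=\gamma_0^P+\rho_1\otimes\rho_2/\|\rho_2\|_1$, with $0/0=0$. The mass of $\gamma_0^P$ is $\sum_VU_n(V)\wedge U_{2n}(V)$, which gives (i).

Let $Q$ arise from $P$, or equally from $P'$, by turning the points of $D$ into singletons. Outside the rows and columns of $D$ we have $\gamma_0^Q\ge\gamma_0^P$. These rows and columns carry $\gamma_0^P$-mass at most $U_n(D)+U_{2n}(D)\le3U_{2n}(D)$. The total mass of $\gamma_0^Q$ is at most that of $\gamma_0^P$. So $\|\gamma_0^P-\gamma_0^Q\|_1\le6U_{2n}(D)$, and $\|\gamma_0^P-\gamma_0^{P'}\|_1\le12U_{2n}(D)$. The last bound also holds for the changes in $\rho_1$ and $\rho_2$. For nonzero vectors,
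\[
\big\|\rho/\|\rho\|_1-\rho'/\|\rho'\|_1\big\|_1\le2\|\rho-\rho'\|_1/\|\rho'\|_1 .
\]
As $\|\rho_1\|_1=\|\rho_2\|_1$, the product term changes by at most $36\,U_{2n}(D)$. If one of the two product terms is zero, this is clear directly.
\end{proof}

Given $r$, let $P_k$ be the partition of $[2^{k+1}]$ defined by the relation $r(i,j)\le k^{-2}$. Let $J_1$ be uniform on $\{1,2\}$. Given $J_k=i$, draw $J_{k+1}$ from $\pi=2^k\gamma^{P_k}(i,\cdot)$ by rejection: in a fresh i.i.d.\ sequence of uniform points $(j,t)\in[2^{k+1}]\times[0,1]$, take the first with $t<\pi(j)$ and set $J_{k+1}=j$. We read all these random variables from the binary digits of one uniform $w$, in a way that does not depend on $r$. Call the resulting sequence $J^r(w)$. Its $k$-th term is uniform on $[2^k]$.

Draws from $\pi$ and $\pi'$ agree if the first point under $\pi\vee\pi'$ lies under $\pi\wedge\pi'$. So they differ with probability at most $\|\pi-\pi'\|_1$. Now suppose that, for each $k$, the partitions $P_k$ of $r$ and $r'$ agree outside a set $D_k$. Summing over the first step at which the two sequences differ, we get from (ii)
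\begin{equation}\label{stable}
|\{w:J^r(w)\ne J^{r'}(w)\}|\le48\sum_{k\ge1}U_{2^{k+1}}(D_k).
\end{equation}

Call a proper pair $(r,g)$ \emph{regular} if $(J^r_k(w),g(J^r_k(w)))$ converges in $\T^r\times\I$ for almost every $w$. The limit then has law $m^{r,g}$. To define $\theta(r,g,h,w)$, split $w$ into independent uniform \emph{seeds} $w_1,w_2,\dots$. Try them in turn until the limit along $J^r(w_l)$ has type $h$, and return the limiting point. For pairs that are not regular, any measurable choice with the required law will do; we shall see that it is never used.

\subsection{Genealogies with prescribed parents}

From now on $(\zeta,G)$ is the truncated solution from Section~\ref{secG}. This determines the active marks, their parent types and their seeds.

A \emph{pre-genealogy} is an adapted process of semi-ultrametrics that starts from $R_0$ and obeys the first two lines of the truncated equation \eqref{dist}, while its $j$-th row and column may change arbitrarily at the marks on level $j$. One example is obtained by ignoring all marks. If the neutral lineages of $(s,i)$ and $(s,j)$ carry no mark in $(u,s]$, then every pre-genealogy satisfies
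\begin{equation}\label{near}
R_s(i,j)\le2M(s-u)\ \text{ if they meet by time }u,\qquad R_s(i,j)\ge2(s-u)/M\ \text{ otherwise.}
\end{equation}
Likewise, for $s\ge2\eps_k$, each $k$-family has a single type and has $R_s$-diameter at most $4M\eps_k$.

\begin{definition}
A sequence of levels $(J_k)$ is an \emph{address} at time $x$ if, for every sufficiently small $\eps>0$, all but finitely many of the neutral lineages of $(x-,J_k)$ coincide on $[0,x-\eps]$ and carry no mark in $(x-\eps,x)$. A \emph{sampler} is a predictable family of sequences $J(x,w)$, $w\in[0,1]$, such that for $dx\otimes\P$-almost every time and outcome the following holds. Under a uniform $w$, each $J_k(x,w)$ is uniform on $[2^k]$, and $J(x,w)$ is almost surely an address at time $x$.
\end{definition}

An address has a limiting neutral lineage on $[0,x)$ and a limiting type. By \eqref{near} it also converges in $\T^{R_{x-}}$, for \emph{every} pre-genealogy $R$. This is what allows us to compare parents in different genealogies.

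\begin{lemma}\label{tosampler}
Let $R$ be a pre-genealogy. Almost surely, $(R_s,G_s)$ and $(R_{s-},G_{s-})$ are proper for all $s>0$. Moreover, $(x,w)\mapsto J^{R_{x-}}(w)$ is a sampler. In particular, $(R_{x-},G_{x-})$ is almost surely regular at all marks.
\end{lemma}

\begin{proof}
Fix $s>0$. By Proposition~\ref{LLN}, for large $k$ and $2^k\le m\le2^{k+1}$, the empirical measures of $m$ and of $2^k$ levels on $\T^{R_s}\times\I$ are within Prohorov distance $4M\eps_k+2^{-k/4}$. This is summable, so the empirical measures converge. For $s-$, use the families at a time just before $s$. The exceptional event does not depend on $s$.

Now fix $x>0$, which is almost surely not the time of an arrow or a mark, and write $J=J^{R_x}(w)$. For large $k$ we have $4M\eps_k\le k^{-2}$, so no $k$-family is split by $P_k$. By Proposition~\ref{LLN} and Lemma~\ref{coupling}(i), $R_x(J_k,J_{k+1})>k^{-2}$ only on a set of $w$ of measure at most $2^{-k/4}$. Since $J_k$ and $J_{k+1}$ are uniform, the $\P\otimes dw$-probability that one of their neutral lineages has a mark in $(x-Mk^{-2},x]$ is at most $4CMk^{-2}$. By Borel--Cantelli, neither event occurs for large $k$. By \eqref{near}, the two lineages then meet by time $x-Mk^{-2}$. Hence $J$ is an address. Regularity holds for almost every $x$, and therefore at all marks by compensation.
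\end{proof}

Given a sampler $J$, we assign to each active mark, at time $x$ say, a \emph{parent address}. We try its seeds in turn until $J(x,w_l)$ has the parent type $h$ as its limiting type. Each trial succeeds with probability $\mu_x\{h\}$, the frequency of type $h$. By compensation, almost surely all active marks receive an address.

The following estimate is used twice. Let $E_x\subset[0,1]$ be predictable. By Wald's identity, a mark with parent type $h$ tries a seed in $E_x$ with probability at most $|E_x|/\mu_x\{h\}$. Active marks with parent type $h$ fall on each level at rate at most $2C\mu_x\{h\}$. So Lemma~\ref{line} gives
\begin{equation}\label{seed}
\P\left(\begin{array}{c}\text{the neutral lineage of $(s,i)$ carries, at some time $x\in(u,s]$,}\\ \text{an active mark that tries a seed in $E_x$}\end{array}\right)\le4C\int_u^s\E|E_x|\,dx .
\end{equation}
For a random set $D\subset\N$, Fatou's lemma and the uniformity of $J_k$ also give
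\begin{equation}\label{fatou}
\E\,|\{w:J_k(x,w)\in D\text{ for all large }k\}|\le\sup_i\P(i\in D).
\end{equation}

The \emph{selective lineage} of $(s,i)$ follows the neutral one back to the first active mark. There it \emph{jumps} to the limiting lineage of the parent address, and it continues in the same way.

\begin{lemma}\label{togenealogy}
For each sampler $J$ there is a pre-genealogy $R[J]$ that ignores the inactive marks and satisfies
\begin{equation}\label{parent}
R_x(j,l)=\lim_kR_{x-}(J_k,l),\qquad l\ne j,
\end{equation}
at every active mark $(x,j)$ with parent address $(J_k)$. Any pre-genealogy that follows these rules up to some time agrees with $R[J]$ up to that time.
\end{lemma}

\begin{proof}
Let $\phi_d(s)$ be the supremum over $i$ of the probability that the selective lineage of $(s,i)$ makes at least $d$ jumps. If it makes at least $d+1$, and its first jump is at time $x$ to the address $(J_k)$, then the lineage of $(x-,J_k)$ makes at least $d$ jumps for all large $k$. By \eqref{seed} and \eqref{fatou}, $\phi_{d+1}(s)\le4C\int_0^s\phi_d(x)\,dx$, so $\phi_d(s)\le(4Cs)^d/d!$. Thus, almost surely, all selective lineages that start at rational times reach time zero in finitely many jumps. Every other one is part of such a lineage.

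Put $t(s)=\int_0^s\bar\zeta_x\,dx$ and define
\begin{equation}\label{formula}
R[J]_s(i,j)=\begin{cases}2(t(s)-t(u))&\text{if the two selective lineages merge at time }u,\\ 2t(s)+R_0(i_0,j_0)&\text{if they end on levels }i_0\ne j_0\text{ at time }0.\end{cases}
\end{equation}
This is a pre-genealogy that ignores inactive marks. It satisfies \eqref{parent} because, for each $\eps>0$, the selective lineages of $(x,j)$ and $(x-,J_k)$ coincide before $x-\eps$ for large $k$.

Conversely, let $R$ follow the rules. We prove \eqref{formula} for $R_s(i,j)$, and likewise for left limits, by induction on the total number of jumps of the two lineages. If they merge or reach time zero before a jump, the formula follows from the first two lines of \eqref{dist}. Otherwise one of them jumps first, at time $x$ to the address $(J_k)$, while the other is on a level $l$. Then
\[
R_s(i,j)=2(t(s)-t(x))+\lim_kR_{x-}(J_k,l),
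\]
and the same holds for $R[J]$. For large $k$, the lineages of $(x-,J_k)$ and $(x-,l)$ have one jump fewer.
\end{proof}

\subsection{Completion of the proof}

\noindent\textbf{Step 1, Contraction.}
For two samplers put
\[
e_x=\E\,|\{w:J(x,w)\ne J'(x,w)\}|,\qquad d(J,J')=\int_0^\infty e^{-\lambda x}e_x\,dx .
\]
A Cauchy sequence has a subsequence that is eventually constant almost everywhere, and its limit is again a sampler. So the samplers form a complete metric space modulo null sets, which is nonempty by Lemma~\ref{tosampler}. The same lemma shows that
\[
\Phi(J)(x,w)=J^{R[J]_{x-}}(w)
\]
maps this space into itself.

Call an active mark \emph{bad} if one of the seeds it tries under $J$ lies in $\{w:J(x,w)\ne J'(x,w)\}$. At all other active marks the two samplers give the same parent address. Let $D_{u,s}$ be the set of levels at time $s$ whose selective $J$-lineage meets a bad mark in $(u,s]$, and put $\phi_u(s)=\sup_i\P(i\in D_{u,s})$. If $i\in D_{u,s}$, then the first active mark on the neutral lineage of $(s,i)$ lies at a time $x\in(u,s]$. Either this mark is bad, or its parent address lies in $D_{u,x-}$ for all large $k$. By \eqref{seed} and \eqref{fatou}, $\phi_u(s)\le4C\int_u^s(e_x+\phi_u(x))\,dx$. Gronwall's inequality yields
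\[
\phi_u(s)\le K\int_u^se_x\,dx\qquad\text{for }s-u\le M .
\]

Take $u=(s-Mk^{-2})^+$. For $i,j\notin D_{u,s}$, the selective lineages under $J$ and $J'$ agree on $[u,s]$. By \eqref{formula}, the distances $R[J]_s(i,j)$ and $R[J']_s(i,j)$ are then either equal or both at least $2k^{-2}$. So the two partitions $P_k$ agree outside $D_{u,s}$, and \eqref{stable} gives
\[
\E\,|\{w:\Phi(J)(s,w)\ne\Phi(J')(s,w)\}|\le K\sum_{k\ge1}\int_{(s-Mk^{-2})^+}^se_x\,dx .
\]
Integrating against $e^{-\lambda s}$, we obtain
\[
d(\Phi(J),\Phi(J'))\le K\sum_{k\ge1}\big(Mk^{-2}\wedge\lambda^{-1}\big)\,d(J,J')\le\tfrac12\,d(J,J')
\]
for large $\lambda$. Let $J^*$ be the fixed point.

\medskip\noindent\textbf{Step 2, Existence and uniqueness.}
Almost surely, at every active mark the parent address under $J^*=\Phi(J^*)$ converges to the point returned by $\theta$. So $R[J^*]$ solves the truncated equation \eqref{dist}. It is a strong solution for the same reason as in Section~\ref{secG}, and it is proper by Lemma~\ref{tosampler}.

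Conversely, let $(\zeta,R,G)$ be a solution up to $\sigma_M$. By Section~\ref{secG}, $(\zeta,G)$ agrees with the truncated solution up to that time. Extend $R$ to a pre-genealogy by ignoring all later marks. Let $J$ be the sampler that equals $J^{R_{x-}}$ for $x\le\sigma_M$ and $J^*$ afterwards. By Lemmas \ref{tosampler} and \ref{togenealogy}, $R=R[J]$ up to $\sigma_M$, and hence $\Phi(J)=J$ up to $\sigma_M$. As in \eqref{local}, $d(J,J^*)=0$. So $R=R[J^*]$ up to $\sigma_M$. Since $\theta$ does not depend on $M$, these solutions fit together to a unique solution up to $\sigma$.

\medskip\noindent\textbf{Step 3, The Markov property.}
In both contractions the iterates are measurable functions of the initial state and the noise. Their successive distances are summable for every initial state, so they converge almost everywhere. Hence the solution $X=(\zeta,R,G)$, sent to a cemetery at time $\sigma$, has the form $X=F(X_0,\text{noise})$ for a single measurable map $F$. On $\{s<\sigma\}$, the process $X_{s+\cdot}$ solves the system with initial state $X_s$ and with the shifted noise, which is independent of $\F_s$. Our uniqueness statement holds for all initial states. Therefore $X_{s+\cdot}=F(X_s,\text{shifted noise})$, which is the Markov property. \qed

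\section{Outlook}

Proposition~\ref{LLN} makes no reference to the update rule, and Section~\ref{secG} uses only that this rule is Lipschitz in the mass and the frequency. This suggests the same route for the models with many types and mutation sketched in \cite[Section 6]{BGKTW}. For an infinite type space one would need substitutes for \eqref{kappa} and for the conditioning on the parent type. We have not carried this out.

\end{document}
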